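\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tree}{\mathcal T}
\newcommand{\RT}{\mathscr T}
\newcommand{\xx}{\mathbbm x}
\newcommand{\hh}{\mathbbm h}
\newcommand{\ee}{\mathbbm e}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\newcommand{\cvd}{\xrightarrow[n\to+\infty]{(d)}}
\DeclareMathOperator{\rot}{Rot}
\DeclareMathOperator{\dis}{dis}

\title{Reading rotated random trees in symmetric order}
\author{Claude}
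\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rotation is a classical bijection from plane trees to binary trees. \textsc{Aurillard} has determined the joint scaling limit of a large critical \textsc{Bienaymé} tree and of its rotation, for all offspring distributions attracted to a stable law of index $\alpha\in(1,2]$. We give a short proof of this theorem, in the \textsc{Gromov-Hausdorff-Prokhorov} topology. It rests on one identity: when the internal vertices of the rotated tree are listed in symmetric order, their mutual distances are exactly those encoded by the sum of the height process and the \textsc{\L{}ukasiewicz} walk of the initial tree, read from right to left. The result then follows from \textsc{Duquesne}'s invariance principle. Neither the contour process of the rotated tree nor \textsc{Skorokhod}'s $M_1$ topology is needed.
\end{abstract}

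\section{Introduction}

Scaling limits of random trees are usually obtained from a function that encodes their distances, most often the contour process \cite{LG05}. Other functions can serve the same purpose, and a good choice may spare most of the work. The present paper makes such a choice for trees produced by the \textit{rotation correspondence}.

The large-scale behaviour of this correspondence was first studied by \textsc{Marckert} \cite{Mar04}, who showed that it asymptotically doubles the distances of a uniform plane tree. \textsc{Aurillard} \cite{Aur24} then treated all critical \textsc{Bienaymé} trees in a stable domain of attraction. He found that the rotation is still a dilation in the Gaussian case, while for $\alpha<2$ it leads to a new $\R$-tree, encoded by a stable excursion. We state his theorem and then explain how we prove it. Definitions are recalled in Sections~\ref{s:plane}, \ref{s:real} and~\ref{ss:known}.

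\paragraph{Scaling limits of rotated \textsc{Bienaymé} trees.}
The rotation $\rot T$ of a plane tree $T$ with $n$ vertices is a binary tree with $n$ leaves and $n-1$ internal vertices, defined by induction on $n$.
\begin{itemize}
\item If $n=1$, then $\rot T$ is a single vertex.
\item If $n\geq 2$, let $T_1$ be the subtree formed by the first child of the root and its descendants, and let $T'$ be what remains of $T$. Then the root of $\rot T$ has left subtree $\rot T_1$ and right subtree $\rot T'$.
\end{itemize}
Repeating the second rule on $T'$ gives the description by a spine used in \cite{Aur24}.

Let $\mu$ be a critical offspring distribution with variance $\sigma^2\in(0,+\infty]$, attracted to a stable law of index $\alpha\in(1,2]$. Recall that this last assumption holds with $\alpha=2$ whenever $\sigma^2<+\infty$. If $\xi_1,\xi_2,\ldots$ are i.i.d.\ with law $\mu$, there is thus a slowly varying function $\ell$ such that
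\begin{equation}\label{e:clt}
\frac{\xi_1+\cdots+\xi_n-n}{B_n}\cvd X_1,\qquad B_n=\ell(n)n^{1/\alpha},
\end{equation}
where $X$ is the spectrally positive \textsc{Lévy} process with $\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$. We write $\xx$ for the normalized excursion of $X$, $\hh$ for the associated height excursion, and $\ee$ for the normalized Brownian excursion. The $\R$-tree encoded by an excursion $x$ is denoted by $\RT_x$.

\begin{thm}[{\textsc{Aurillard} \cite[Theorem~1.3]{Aur24}}]\label{t:main}
Let $\Tree_n$ be a \textsc{Bienaymé} tree with offspring distribution $\mu$, conditioned to have $n$ vertices.
\begin{itemize}
\item If $\sigma^2<+\infty$, then
\[
\Bigl(\frac1{\sqrt n}\Tree_n,\frac1{\sqrt n}\rot\Tree_n\Bigr)\cvd\Bigl(\frac2\sigma\RT_{\ee},\frac{2+\sigma^2}{\sigma}\RT_{\ee}\Bigr).
\]
\item If $\sigma^2=+\infty$, then for any $\ell$ satisfying \eqref{e:clt},
\[
\Bigl(\frac{\ell(n)}{n^{1-1/\alpha}}\Tree_n,\frac1{\ell(n)n^{1/\alpha}}\rot\Tree_n\Bigr)\cvd\bigl(\RT_{\hh},\RT_{\xx}\bigr).
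\]
\end{itemize}
Both convergences hold for the rooted \textsc{Gromov-Hausdorff} topology. They also hold for the rooted \textsc{Gromov-Hausdorff-Prokhorov} topology when the finite trees carry the uniform probability measure on their vertices.
\end{thm}

\paragraph{Main ideas of the proof.}
The proof in \cite{Aur24} goes through the contour process of $\rot\Tree_n$. For $\alpha<2$ this process has steps $\pm1$ and a discontinuous limit, so \textsc{Skorokhod}'s $M_1$ topology is required. The contour process is reached by a chain of comparisons for the $M_1$ distance \cite[Lemmas~5.5--5.7]{Aur24}, each with its own combinatorial analysis and parametric representations. One concludes by the $M_1$-continuity of $x\mapsto\RT_x$.

We observe that the process at the \emph{start} of this chain already encodes the metric, so that the chain can be dropped. Let $H_T$ and $S_T$ be the height process and the \textsc{\L{}ukasiewicz} walk of $T$, \emph{explored from right to left}, and set $Z_T=H_T+S_T$. List the internal vertices of $\rot T$ as $r_1,\ldots,r_{n-1}$ in \emph{symmetric order}: first those of the right subtree, then the root, then those of the left subtree, the same rule being applied inside each subtree. We write $d$ for the graph distance and $|v|$ for the height of a vertex $v$.

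\begin{prop}\label{p:identity}
For every plane tree $T$ with $n$ vertices and all $1\leq i\leq j\leq n-1$,
\[
|r_i|=Z_T(i)-1\qquad\text{and}\qquad d(r_i,r_j)=Z_T(i)+Z_T(j)-2\min_{i\leq k\leq j}Z_T(k).
\]
\end{prop}

This is proved by a single induction. Since $Z_{\Tree_n}/B_n$ converges for the usual $J_1$ topology by \textsc{Duquesne}'s theorem, Theorem~\ref{t:main} follows from a standard bound on the distortion of a correspondence. The two cases are handled together.

\paragraph{Relation to earlier work.}
The ingredients of Proposition~\ref{p:identity} are not new. The formula for $|r_i|$ is in \cite[Sections~5.3 and~6.2]{Aur24}, where it is derived from \textsc{Marckert}'s identification of vertices \cite{Mar04}, and where $(r_i)$ appears under the name of rightmost enumeration. That the rotation turns postorder into symmetric order can be found in \textsc{Knuth}'s book \cite[Section~2.3.2]{Knu97}. That common ancestors in a binary tree correspond to minima over intervals of the symmetric order is the basic property of the Cartesian trees of \textsc{Vuillemin} \cite{Vui80}, used by \textsc{Gabow, Bentley \& Tarjan} \cite{GBT84}. Our contribution is to combine these facts into a formula for distances, and to deduce the theorem directly from it. No result of \cite{Aur24} is used in the proof.

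\paragraph{Outline.}
Section~\ref{s:plane} fixes the notation for plane trees. Section~\ref{s:real} recalls the definition of $\RT_x$ and gives a criterion for convergence towards it. Proposition~\ref{p:identity} is proved in Section~\ref{s:rot}, and Theorem~\ref{t:main} in Section~\ref{s:limit}.

\section{Plane trees and their encoding processes}\label{s:plane}

A plane tree is a finite rooted tree in which the children of each vertex are ordered from left to right. We denote by $k_u$ the number of children of a vertex $u$. The offspring distribution $\mu$ is critical when it has mean $1$ and $\mu(1)<1$. The tree $\Tree_n$ takes the value $T$ with probability proportional to $\prod_{u\in T}\mu(k_u)$, among plane trees with $n$ vertices. We only consider those $n$ for which one of these weights is positive.

Let $T$ have $n$ vertices. Its \emph{mirrored enumeration} $w_0,\ldots,w_{n-1}$ is the depth-first enumeration from right to left. It lists the root, then the subtree of the last child of the root, and so on down to the subtree of the first child, each subtree being listed in the same way. For $0\leq i\leq n-1$ we set
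\[
H_T(i)=|w_i|,\qquad S_T(i)=\sum_{j<i}(k_{w_j}-1),\qquad Z_T(i)=H_T(i)+S_T(i),
\]
and by convention $H_T(n)=S_T(n)=Z_T(n)=0$. The sequence $S_T$ determines $T$. The associated step functions on $[0,1]$ are
\[
h_T(t)=H_T(\lfloor nt\rfloor),\qquad s_T(t)=S_T(\lfloor nt\rfloor),\qquad z_T=h_T+s_T.
\]

We recall a classical estimate: for $0\leq i\leq j\leq n$, with $w_n=w_0$,
\begin{equation}\label{e:height}
\Bigl|d(w_i,w_j)-\Bigl(H_T(i)+H_T(j)-2\min_{i\leq k\leq j}H_T(k)\Bigr)\Bigr|\leq2.
\end{equation}
The left-hand side vanishes if $i=j$ or $j=n$. Otherwise, let $a$ be the most recent common ancestor of $w_i$ and $w_j$, so that $d(w_i,w_j)=H_T(i)+H_T(j)-2|a|$. The vertices $w_i,\ldots,w_j$ all lie in the subtree rooted at $a$, and they include the child of $a$ on the path to $w_j$. Hence the minimum equals $|a|$ or $|a|+1$, which gives \eqref{e:height}.

\section{$\R$-trees and càdlàg excursions}\label{s:real}

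\paragraph{The \textsc{Gromov-Hausdorff-Prokhorov} distance.}
All our spaces are compact metric spaces with a root and a \textsc{Borel} probability measure, and $cK$ is the space $K$ with its distances multiplied by $c$. A correspondence between $K$ and $K'$ is a \textsc{Borel} set $\mathcal C\subset K\times K'$ that projects onto both factors and contains the pair of roots. Its distortion $\dis\mathcal C$ is the supremum of $|d(a,b)-d'(a',b')|$ over $(a,a'),(b,b')\in\mathcal C$. Following \cite[Section~6]{Mie09},
\begin{equation}\label{e:ghp}
\dGHP(K,K')=\inf_{\mathcal C,\nu}\ \max\Bigl(\tfrac12\dis\mathcal C,\ 1-\nu(\mathcal C)\Bigr),
\end{equation}
where $\nu$ ranges over the couplings of the two measures. Omitting the second term gives the \textsc{Gromov-Hausdorff} distance, which is therefore smaller. Taking for $\mathcal C$ the diagonal, we also see that two measures on the same rooted space give spaces whose distance is at most the total variation distance between these measures.

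\paragraph{The tree encoded by an excursion.}
For a càdlàg function $f:[0,1]\to\R$ and $t\leq t'$, define the pseudo-distance
\[
d_f(t,t')=d_f(t',t)=f(t)+f(t')-2\inf_{[t,t']}f.
\]
An \emph{excursion} is a càdlàg function $x:[0,1]\to\R_+$ with $x(0)=x(1)=0$ and no negative jump. We let $\RT_x$ be the metric space obtained from $([0,1],d_x)$ by identifying points at distance $0$, and we let $\pi_x$ be the projection. This projection is right-continuous, and it is continuous wherever $x$ is. The space $\RT_x$ is rooted at $\pi_x(0)$ and endowed with the law of $\pi_x(U)$, where $U$ is uniform on $[0,1]$. Note that $\RT_{cx}=c\RT_x$ for $c>0$. When $x$ is continuous, $\RT_x$ is the usual compact $\R$-tree \cite[Section~2]{LG05}.

For discontinuous $x$, the definition in \cite{Aur24} is phrased differently. One takes a parametric representation of $x$ \cite[Section~12.3]{Whi02}. This is a pair $(\chi,\tau)$ of continuous functions on $[0,1]$ such that $\tau$ is non-decreasing and onto $[0,1]$, and $\chi$ goes monotonically from $x(t-)$ to $x(t)$ on each interval $\tau^{-1}(\{t\})$, with $x(0-)=0$. The tree is then $\RT_\chi$, endowed with the law of $\pi_\chi(\theta(U))$, where $\theta(t)=\max\tau^{-1}(\{t\})$. The two definitions are known to agree \cite[Lemma~3.6]{Aur24}; see also \cite{Duq06} for the quotient construction. We include the short verification.

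\begin{lem}\label{l:same}
For every excursion $x$, the map $\pi_x(t)\mapsto\pi_\chi(\theta(t))$ is an isometry from $\RT_x$ onto $\RT_\chi$ that preserves the roots and the measures just described. In particular, $\RT_x$ is a compact $\R$-tree.
\end{lem}

\begin{proof}
We have $x=\chi\circ\theta$. If $t<t'$ and $\theta(t)<u\leq\theta(t')$, then $t<\tau(u)\leq t'$, so that $\chi(u)\geq x(\tau(u)-)\geq\inf_{[t,t']}x$. Hence $\inf_{[\theta(t),\theta(t')]}\chi=\inf_{[t,t']}x$, and the map is well defined and preserves distances. It preserves the roots because $\chi=0$ on $[0,\theta(0)]$, and the measures by their definition.

To see that it is onto, take $u\in[0,1]$ and let $v\in[u,1]$ be maximal such that $\chi\geq\chi(u)$ on $[u,v]$. As $\chi$ is continuous, non-negative and vanishes at $1$, we have $\chi(v)=\chi(u)$, and so $\pi_\chi(u)=\pi_\chi(v)$. Since $x$ has no negative jump, $\chi$ is non-decreasing on $[v,\theta(\tau(v))]$. By maximality, $v=\theta(\tau(v))$.
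\end{proof}

\paragraph{Convergence through approximate codings.}
Recall that $f_n\to x$ for the $J_1$ topology when there are increasing homeomorphisms $\lambda_n$ of $[0,1]$ such that
\begin{equation}\label{e:J1}
\|\lambda_n-\mathrm{Id}\|_\infty\to0\qquad\text{and}\qquad\|f_n-x\circ\lambda_n\|_\infty\to0.
\end{equation}

\begin{defi}\label{d:code}
A càdlàg function $f$ \emph{codes $K$ up to $\varepsilon$} if there is a \textsc{Borel} map $p$ from $[0,1]$ onto $K$ such that $p(0)$ is the root, the law of $p(U)$ is the measure of $K$, and
\[
|d(p(t),p(t'))-d_f(t,t')|\leq\varepsilon\qquad\text{for all }t,t'\in[0,1].
\]
\end{defi}

The next lemma is the usual argument of \cite[Lemma~2.4]{LG05} with a change of time, as in the study of looptrees by \textsc{Curien \& Kortchemski} \cite{CK14}. It replaces the $M_1$-continuity statements of \cite{Aur24}.

\begin{lem}\label{l:conv}
Let $x$ be an excursion. If $f_n\to x$ for the $J_1$ topology and $f_n$ codes $K_n$ up to $\varepsilon_n$, where $\varepsilon_n\to0$, then $\dGHP(K_n,\RT_x)\to0$.
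\end{lem}

\begin{proof}
Take $p_n$ as in Definition~\ref{d:code} and $\lambda_n$ as in \eqref{e:J1}. Since $d_{x\circ\lambda_n}(t,t')=d_x(\lambda_n(t),\lambda_n(t'))$, we have for all $t,t'$
\[
\bigl|d(p_n(t),p_n(t'))-d_x(\lambda_n(t),\lambda_n(t'))\bigr|\leq\delta_n:=\varepsilon_n+4\|f_n-x\circ\lambda_n\|_\infty,
\]
and $\delta_n\to0$. Fix $\eta>0$ and let $\mathcal C_n$ be the closure of
\[
\bigl\{(p_n(t),\pi_x(u)):\ t,u\in[0,1],\ d_x(\lambda_n(t),u)\leq\eta\bigr\}.
\]
The choice $u=\lambda_n(t)$ shows that $\mathcal C_n$ is a correspondence, and $\dis\mathcal C_n\leq\delta_n+2\eta$ by the triangle inequality. The pair $(p_n(U),\pi_x(U))$ couples the two measures, and it belongs to $\mathcal C_n$ as soon as $d_x(\lambda_n(U),U)\leq\eta$. The probability of this event tends to $1$, because $\lambda_n(U)\to U$ and $x$ is almost surely continuous at $U$. By \eqref{e:ghp}, $\limsup_n\dGHP(K_n,\RT_x)\leq\eta$, and $\eta$ is arbitrary.
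\end{proof}

In particular, taking $K_n=\RT_{f_n}$, the map $x\mapsto\RT_x$ is $J_1$-continuous on excursions, hence measurable.

\section{Distances in the rotated tree}\label{s:rot}

The point of Proposition~\ref{p:identity} is that $Z_T$ obeys the same recursion as the heights of $\rot T$ in symmetric order (see Figure~\ref{f:example}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9,
  v/.style={circle,draw,inner sep=1pt,minimum size=6mm,font=\small},
  leaf/.style={circle,fill,inner sep=1.3pt}]
\node[v] (w0) at (-4,0) {$w_0$};
\node[v] (w1) at (-2.5,1.3) {$w_1$};
\node[v] (w2) at (-4,1.3) {$w_2$};
\node[v] (w3) at (-3.5,2.6) {$w_3$};
\node[v] (w4) at (-4.5,2.6) {$w_4$};
\node[v] (w5) at (-5.5,1.3) {$w_5$};
\node[v] (w6) at (-5.5,2.6) {$w_6$};
\draw (w0)--(w1) (w0)--(w2) (w0)--(w5) (w2)--(w3) (w2)--(w4) (w5)--(w6);
\node[v] (r1) at (6,2) {$r_1$};
\node[v] (r2) at (5,1) {$r_2$};
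\node[v] (r3) at (4,3) {$r_3$};
\node[v] (r4) at (3,2) {$r_4$};
\node[v] (r5) at (2,0) {$r_5$};
\node[v] (r6) at (1,1) {$r_6$};
\draw (r5)--(r6) (r5)--(r2) (r2)--(r4) (r2)--(r1) (r4)--(r3);
\draw (r6)--(0.5,2) node[leaf]{};
\draw (r6)--(1.5,2) node[leaf]{};
\draw (r4)--(2.5,3) node[leaf]{};
\draw (r3)--(3.5,4) node[leaf]{};
\draw (r3)--(4.5,4) node[leaf]{};
\draw (r1)--(5.5,3) node[leaf]{};
\draw (r1)--(6.5,3) node[leaf]{};
\end{tikzpicture}
\caption{A tree $T$ with its mirrored enumeration, and $\rot T$ with its symmetric order. For $i=1,\ldots,6$ we have $H_T=(1,1,2,2,1,2)$ and $S_T=(2,1,2,1,0,0)$, hence $Z_T=(3,2,4,3,1,2)$.}
\label{f:example}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{p:identity}]
We argue by induction on $n$, the statement being empty for $n=1$. Let $n\geq2$, split $T$ into $T_1$ and $T'$ as in the definition of $\rot$, and let $m$ be the number of vertices of $T'$.

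The mirrored enumeration of $T$ is that of $T'$ followed by that of $T_1$. The vertices of $T'$ have the same heights and numbers of children in $T$ as in $T'$, except that the root has one more child. Since $\sum_{u\in T'}(k_u-1)=-1$ when children are counted in $T'$, we get $S_T(m)=0$. The vertices of $T_1$ have the same numbers of children in $T$ as in $T_1$, and their heights are increased by $1$. Therefore
\[
Z_T(i)=
\begin{cases}
1+Z_{T'}(i)&\text{if }1\leq i<m,\\
1&\text{if }i=m,\\
1+Z_{T_1}(i-m)&\text{if }m<i\leq n-1.
\end{cases}
\]
On the other hand, $r_1,\ldots,r_{m-1}$ are the internal vertices of the right subtree $\rot T'$, the vertex $r_m$ is the root, and $r_{m+1},\ldots,r_{n-1}$ are the internal vertices of the left subtree $\rot T_1$. Both lists are in symmetric order, and the heights in both subtrees are increased by $1$. The induction hypothesis thus gives $|r_i|=Z_T(i)-1$ for all $i$.

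It also gives the formula for $d(r_i,r_j)$ when $j<m$ or $i>m$, as this formula is unchanged when a constant is added to the process. In the remaining case $i\leq m\leq j$, the path from $r_i$ to $r_j$ goes through the root, so $d(r_i,r_j)=Z_T(i)+Z_T(j)-2$. This is the desired formula, because $Z_T(k)=|r_k|+1\geq1$ for $i\leq k\leq j$, with equality for $k=m$.
\end{proof}

\begin{cor}\label{c:code}
Let $T$ be a plane tree with $n\geq2$ vertices.
\begin{itemize}
\item The function $h_T$ codes $T$, with its uniform measure, up to $2$.
\item The function $z_T$ codes $\rot T$ up to $2$, for a measure on $\rot T$ within total variation distance $1/n$ of the uniform one.
\end{itemize}
\end{cor}

\begin{proof}
The first assertion follows from \eqref{e:height} with $p(t)=w_{\lfloor nt\rfloor}$.

For the second, let $p$ send $[0,1/n)\cup\{1\}$ to the root of $\rot T$. For $1\leq i\leq n-1$, let it send the two halves of $[i/n,(i+1)/n)$ to the two children of $r_i$. Every vertex other than the root has exactly one parent, so $p$ is onto. The law of $p(U)$ gives mass $1/n$ to the root and $1/(2n)$ to each of the $2n-2$ other vertices, and hence is within $1/n$ of the uniform measure.

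If $t,t'\in[1/n,1)$, then $d_{z_T}(t,t')$ is the distance between the parents of $p(t)$ and $p(t')$, by Proposition~\ref{p:identity}. It therefore differs from $d(p(t),p(t'))$ by at most $2$. The proposition also gives $z_T(t')=|p(t')|\geq0$ for every $t'$. So if $t\notin[1/n,1)$, then $d_{z_T}(t,t')=z_T(t')=d(p(t),p(t'))$.
\end{proof}

\section{Scaling limits}\label{s:limit}

\subsection{Known results on \textsc{Bienaymé} trees}\label{ss:known}

Our probabilistic input is the invariance principle for the unrotated tree, which is also the starting point of \cite{Aur24}. We refer to \cite[Section~3]{Duq03} for the construction of $\xx$ and $\hh$. We only use that both are excursions, that $\hh$ is continuous, and that $\xx=\hh=\sqrt2\,\ee$ when $\alpha=2$.

\begin{thm}[\textsc{Duquesne} \cite{Duq03}]\label{t:duq}
If $\mu$ is critical and satisfies \eqref{e:clt} with $\alpha\in(1,2]$, then
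\[
\Bigl(\frac1{B_n}s_{\Tree_n},\frac{B_n}{n}h_{\Tree_n}\Bigr)\cvd(\xx,\hh),
\]
for the $J_1$ topology on the first coordinate and the uniform topology on the second.
\end{thm}

\begin{rmk}
This is the joint form of \cite[Theorem~3.1]{Duq03}; see Proposition~4.3 there, and \cite[Equation~(1)]{Mzk20} for the statement. It is usually given for the exploration from left to right. This makes no difference, as reversing the order of the children of every vertex preserves the weights $\prod_u\mu(k_u)$, hence the law of $\Tree_n$. Replacing the final value $-1$ of the walk by $0$ is harmless too, since $B_n\to+\infty$. The published proofs are written for aperiodic $\mu$ and extend to periodic $\mu$ along admissible values of $n$, as noted in \cite{Kor13}. Like \cite{Aur24}, we use the theorem in this generality.
\end{rmk}

When $\alpha=2$, the normalization in \eqref{e:clt} satisfies \cite[Section~XVII.5]{Fel71}
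\begin{equation}\label{e:trunc}
\frac{B_n^2}{n}=\ell(n)^2\sim\frac12\,\E\bigl[(\xi_1-1)^2\,\mathbf 1_{\{|\xi_1-1|\leq B_n\}}\bigr].
\end{equation}
When $\alpha<2$, we have $\sigma^2=+\infty$ and $B_n^2/n=\ell(n)^2n^{2/\alpha-1}\to+\infty$. Thus in all cases
\begin{equation}\label{e:gamma}
\frac{n}{B_n^2}\longrightarrow\gamma:=\frac{2}{\sigma^2}\in[0,+\infty).
\end{equation}

\subsection{Joint limit of a \textsc{Bienaymé} tree and its rotation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \textsc{Skorokhod}'s representation theorem, and because $s_{\Tree_n}$ determines $\Tree_n$, we may assume that the convergence in Theorem~\ref{t:duq} is almost sure. Let $\lambda_n$ be changes of time as in \eqref{e:J1} for the convergence $s_{\Tree_n}/B_n\to\xx$. As $\hh$ is uniformly continuous, we also have $\|\frac{B_n}{n}h_{\Tree_n}-\hh\circ\lambda_n\|_\infty\to0$. Hence, by \eqref{e:gamma},
\[
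\frac1{B_n}z_{\Tree_n}=\frac1{B_n}s_{\Tree_n}+\frac{n}{B_n^2}\cdot\frac{B_n}{n}h_{\Tree_n}\longrightarrow\xx+\gamma\hh
\]
for the $J_1$ topology, and the limit is an excursion.

By Corollary~\ref{c:code}, the function $\frac{B_n}{n}h_{\Tree_n}$ codes $\frac{B_n}{n}\Tree_n$ up to $2B_n/n$, and $\frac1{B_n}z_{\Tree_n}$ codes $\frac1{B_n}\rot\Tree_n$ up to $2/B_n$. Both errors tend to $0$. Replacing the measure on $\rot\Tree_n$ by the uniform one costs at most $1/n$ for $\dGHP$. Lemma~\ref{l:conv} therefore gives, almost surely and for $\dGHP$,
\[
\Bigl(\frac{B_n}{n}\Tree_n,\frac1{B_n}\rot\Tree_n\Bigr)\longrightarrow\bigl(\RT_{\hh},\RT_{\xx+\gamma\hh}\bigr).
\]

If $\sigma^2=+\infty$, then $\gamma=0$ and this is the second assertion. If $\sigma^2<+\infty$, then $B_n\sim\sigma\sqrt{n/2}$ and $\xx=\hh=\sqrt2\,\ee$. The limit of $(\Tree_n/\sqrt n,\rot\Tree_n/\sqrt n)$ is then
\[
\Bigl(\frac{\sqrt2}{\sigma}\,\sqrt2\,\RT_{\ee},\ \frac{\sigma}{\sqrt2}\Bigl(1+\frac2{\sigma^2}\Bigr)\sqrt2\,\RT_{\ee}\Bigr)=\Bigl(\frac2\sigma\RT_{\ee},\frac{2+\sigma^2}{\sigma}\RT_{\ee}\Bigr).\qedhere
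\]
\end{proof}

\subsection{Comments}

\paragraph{On the function $\ell$.}
In \cite{Aur24} the function $\ell$ is said to be increasing. The sequence $(B_n)$ can always be chosen increasing, and by \eqref{e:trunc} so can $\ell$ when $\alpha=2$. For $\alpha<2$ this adjective has to be dropped in general. Indeed, the limit $\RT_{\hh}$ determines $\ell$ up to asymptotic equivalence, and a tail $\mu([k,+\infty))\sim ck^{-\alpha}/\log k$ forces $\ell(n)\to0$. Theorem~\ref{t:main} covers every admissible $\ell$, monotone or not.

\paragraph{On the scope of the method.}
Corollary~\ref{c:code} and Lemma~\ref{l:conv} are deterministic. They give the scaling limit of $\rot T_n$ for any random plane trees $T_n$ of growing size such that $z_{T_n}/b_n$ converges in distribution to an excursion for the $J_1$ topology, with $b_n\to+\infty$. On the other hand, we do not reprove the further results of \cite{Aur24}, such as the geometric properties of $\RT_{\xx}$ or the functional limit theorem for the contour process of $\rot\Tree_n$ \cite[Theorem~5.4]{Aur24}. For $\alpha<2$ the latter does require the $M_1$ topology, but the convergence of the trees does not depend on it.

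\end{document}
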